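\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}

\title{\textbf{Fourier--Mukai partners of non-algebraic complex manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the Fourier--Mukai partners of all non-algebraic compact complex surfaces. In arbitrary dimension, we show that a compact complex manifold immersed in the moduli space of simple vector bundles on a compact K\"ahler manifold is bimeromorphic to a K\"ahler manifold. No stability hypothesis is needed.
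\end{abstract}

\tableofcontents

\section{Introduction}

For a compact complex manifold $X$, let $D(X)$ be the derived category of complexes of $\OO_X$-modules with bounded coherent cohomology. Two such manifolds are \emph{Fourier--Mukai partners} if some object of $D(X\times Y)$ defines an equivalence $D(Y)\simeq D(X)$. To\"en and Vaqui\'e proved in \cite{tv} that $X$ is algebraizable exactly when the dg-category underlying $D(X)$ is saturated. A partner of an algebraizable manifold is therefore algebraizable. Their proof embeds the manifold in an algebraic moduli space of simple objects, and it has no counterpart when $X$ is not algebraic. Two questions then remain: what the partners of $X$ are, and whether the K\"ahler property passes to them as algebraicity does.

Our first theorem answers both questions in dimension two.

\begin{thm}\label{t1}
Let $X$ be a non-algebraic compact complex surface and $Y$ a compact complex manifold.
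\begin{enumerate}
\item If $X$ is neither a K3 surface nor a torus, then $Y$ is a Fourier--Mukai partner of $X$ if and only if $Y\simeq X$. This applies in particular to every non-K\"ahler surface.
\item If $X$ is a K3 surface (resp.\ a torus), then $Y$ is a Fourier--Mukai partner of $X$ if and only if $Y$ is a K3 surface (resp.\ a torus) and the Mukai lattices of $X$ and $Y$ are Hodge isometric.
\end{enumerate}
\end{thm}

The projective case is due to Mukai, Orlov, Bridgeland--Maciocia and Kawamata \cite{mu3,or,bm,ka}. Together with their work and \cite{tv}, Theorem \ref{t1} covers all compact complex surfaces. It does not assume minimality, and it does not depend on a classification of surfaces of class VII. Among non-algebraic surfaces, generic K3 surfaces were studied in \cite{hms}, and twisted equivalences of non-K\"ahler elliptic surfaces in \cite{brm}. The work closest to (2) is that of Perego and Toma \cite{pt}, on moduli of sheaves on non-projective K3 surfaces with rank prime to the first Chern class. The existence of a kernel cannot be dropped from (2), in view of Verbitsky's equivalences between categories of coherent sheaves on generic K3 surfaces \cite{ve}.

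Our second theorem holds in every dimension. It is a K\"ahler analogue, for vector bundles, of the moduli argument of \cite{tv}. Recall that a compact manifold is in \emph{Fujiki's class $\mathcal{C}$} if it is bimeromorphic to a compact K\"ahler manifold.

\begin{thm}\label{t2}
Let $X$ and $Y$ be compact complex manifolds, with $X$ in class $\mathcal{C}$, and let $F$ be a holomorphic vector bundle on $X\times Y$. Suppose that for every $y\in Y$ the bundle $F_y$ is simple and the Kodaira--Spencer map $T_yY\to \mathrm{Ext}^1(F_y,F_y)$ is injective. Then $Y$ is in class $\mathcal{C}$.

In particular, $Y$ is in class $\mathcal{C}$ as soon as there is a fully faithful functor $D(Y)\to D(X)$ whose kernel is a vector bundle.
\end{thm}

If $X$ is K\"ahler and all the $F_y$ are stable, this is classical, since the Petersson--Weil form is a K\"ahler form on $Y$. If only the general $F_y$ is stable, Teleman \cite{te} extends this form to a closed positive current. To conclude from there one would need Boucksom's conjecture \cite{bo} that a current of positive volume forces $Y$ into class $\mathcal{C}$, which is known under an additional mass bound \cite{bgl}. Moreover, all the $F_y$ may be unstable.

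We proceed differently. We first show that any vector bundle becomes stable after elementary modifications on a blow-up of $X$ at many points (Prop.\ \ref{pstab}). The possible modifications form a projective fibration $Y'\to Y$, whose Petersson--Weil current is strictly positive at one point of a prescribed fibre. We then show that strict positivity at one point of each fibre is enough to produce a K\"ahler current on $Y$ (Prop.\ \ref{pdesc}). We have not been able to treat arbitrary kernels in dimension at least three, so the invariance of class $\mathcal{C}$ under all Fourier--Mukai equivalences is not proved here. \\

Section 2 collects known facts on integral functors. Section 3 proves Theorem \ref{t2} and Section 4 proves Theorem \ref{t1}; these two sections are independent of each other. The appendices record the analytic forms of two standard tools: the equivalence criterion, and the action of a kernel on cohomology.

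\section{Reminders on integral functors}

All manifolds are connected, and $k(x)$ denotes the skyscraper sheaf at a point $x$. Let $X$ and $Y$ be compact complex manifolds, and let $p$ and $q$ be the projections of $X\times Y$. An object $P\in D(X\times Y)$ defines a functor
$$\Phi_P : D(Y)\longrightarrow D(X),\qquad A\mapsto \mathbb{R}p_*(P\otimes^{\mathbb{L}}q^*A).$$
We write $P_y=\Phi_P(k(y))$ for the derived restriction of $P$ to $X\times\{y\}$. By relative duality \cite{rrv}, $\Phi_P$ has a left and a right adjoint, with kernels
$$P^{\vee}\otimes p^*K_X[\dim X]\qquad\text{and}\qquad P^{\vee}\otimes q^*K_Y[\dim Y].$$

\begin{df}
The manifolds $X$ and $Y$ are \emph{Fourier--Mukai partners} if $\Phi_P$ is an equivalence for some $P\in D(X\times Y)$.
\end{df}

We shall use the following consequence of the local criterion for flatness. Let $R$ be a perfect complex on $Y\times S$ whose fibre $R_s$ is of the form $k(y)$. Then, over a neighbourhood of $s$, the complex $R$ is a sheaf, finite and flat of degree one over $S$. It is thus a line bundle on the graph of a holomorphic map to $Y$. In short, \emph{a small deformation of a skyscraper sheaf is a nearby skyscraper sheaf}.

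Let $Z\subset X\times Y$ be the support of $P$, with fibres $Z_y\subset X$ and $Z^x\subset Y$. By Nakayama's lemma, $Z_y$ is the support of $P_y$.

\begin{prop}\label{pbasic}
Suppose that $\Phi_P$ is an equivalence.
\begin{enumerate}
\item We have $\dim X=\dim Y$ and $P\otimes p^*K_X\simeq P\otimes q^*K_Y$. In particular, $K_X$ is trivial if and only if $K_Y$ is.
\item All the sets $Z_y$ and $Z^x$ are non-empty and connected.
\item If $W$ is a compact manifold and $(a,b):W\to X\times Y$ is holomorphic with image in $Z$, then $a^*K_X^{m}\simeq b^*K_Y^{m}$ for some $m>0$.
\end{enumerate}
\end{prop}

\textit{Proof:} The arguments are those of the projective case \cite[Ch.\ 5, 6]{hu}. Convolve $P$, in either order, with either adjoint kernel. The resulting functor fixes all skyscraper sheaves and the structure sheaf, so its kernel is $\OO_\Delta$. The two adjoint kernels are therefore inverses of $P$, and are isomorphic. This gives (1). It also shows that $P$ defines an equivalence $D(X)\to D(Y)$. The fibres of $P$ in both directions thus have only scalar endomorphisms, which gives (2). For (3), the derived pull-back of $P$ to $W$ has a cohomology sheaf $\mathcal{F}$ of some rank $m>0$. Take determinants in $\mathcal{F}\otimes a^*K_X\simeq \mathcal{F}\otimes b^*K_Y$. \hfill $\Box$

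\section{Families of simple bundles on K\"ahler manifolds}

Stability always means slope stability. On a K\"ahler manifold $(X,\omega)$ of dimension $n$ we put $\deg G=c_1(G)\cdot[\omega]^{n-1}$. We use two published results.

\begin{thm}\label{tpw}{(See \cite{uy,st} for the form and \cite{te} for its extension.)}
Let $X$ be a compact K\"ahler manifold, $S$ a complex manifold, and $V$ a vector bundle on $X\times S$ with at least one stable fibre $V_s$. The stable locus is Zariski open in $S$. It carries a smooth closed $(1,1)$-form, the Petersson--Weil form, whose value on a tangent vector is the squared $L^2$ norm of its harmonic Kodaira--Spencer representative. This form extends to a closed positive current on $S$.
\end{thm}

\begin{thm}\label{tdp}{(See \cite[Thm.\ 3.2, 3.4]{dp}.)}
Let $(S,\omega)$ be a compact Hermitian manifold and $T$ a closed real $(1,1)$-current on $S$.
\begin{enumerate}
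\item Suppose that $T\geq\gamma$ for a smooth form $\gamma$, and let $\varepsilon>0$. There are a closed current $T_\varepsilon\geq \gamma-\varepsilon\omega$ in the class of $T$ and a composite of smooth blow-ups $\mu$, such that $\mu^*T_\varepsilon$ is the sum of a smooth closed form and an effective real divisor.
\item If $T\geq c\,\omega$ for some $c>0$, then $S$ is in class $\mathcal{C}$.
\end{enumerate}
\end{thm}

\subsection{Stabilization of a vector bundle}

Let $E$ be a vector bundle on $X$. Let $b:\Xt\to X$ be the blow-up of distinct points $x_1,\dots,x_k$, with exceptional divisors $D_i$. Non-zero linear forms $q_i$ on the fibres $E_{x_i}$ define the \emph{elementary modification}
$$E':=\ker\Big(b^*E\longrightarrow\bigoplus_i \OO_{D_i}\Big),$$
which is a vector bundle on $\Xt$. The idea of gaining stability by such modifications is classical on curves, and Buchdahl used blow-ups for this purpose on surfaces \cite{bu}. We need it for arbitrarily unstable bundles, in any dimension.

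\begin{prop}\label{pstab}
Let $E$ be a vector bundle on a compact K\"ahler manifold $(X,\omega)$ of dimension $n\geq 2$. One can choose the $x_i$, the $q_i$ and a K\"ahler class on $\Xt$ so that $E'$ is stable.
\end{prop}

\textit{Proof:} We may assume that $E$ has rank $r\geq 2$. Fix a coordinate ball $B_5\subset X$, where $B_t=\{|z|<t\}$, a trivialization of $E$ on $B_5$, and a Hermitian metric on $E$ which is the standard one on $B_4$. Fix also a set $Q$ of $N=2r^2$ unit linear forms on $\CC^r$, any $r$ of which are independent. The constants $C,C_1,C_2\geq 1$ below depend only on these data, and $\Delta$ is the Euclidean Laplacian.

Let $G\subset E$ be a saturated subsheaf of rank $s$, with $0<s<r$. On $B_5$ the map $\det G\to\Lambda^sE$ is a holomorphic function $\sigma$ with values in $\Lambda^s\CC^r$, whose zero set has codimension at least two. Put
$$M:=\int_{B_4}\Delta\log|\sigma|.$$
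The Chern--Weil formula for subsheaves \cite[Ch.\ V, \S 8]{ko} writes $\deg G$ as a bounded curvature term minus the squared $L^2$ norm of the second fundamental form. On $B_4$ the metric is flat, so the squared norm of the second fundamental form is comparable to $\Delta\log|\sigma|$. This measure does not charge the zero set of $\sigma$. Hence
\begin{equation}\label{e1}
\deg G\leq C_1-M/C_1 .
\end{equation}
We write $\iota_q\sigma$ for the contraction of $\sigma$ with $q\in Q$.

\begin{lem}\label{lgood}
For all $q\in Q$, with at most $r-1$ exceptions, $\iota_q\sigma$ is not identically zero and
$$\int_{B_1}\Delta\log|\iota_q\sigma|\leq C(1+M).$$
\end{lem}

\textit{Proof of Lemma \ref{lgood}:} Put $g_q=\log|\iota_q\sigma|-\log|\sigma|\leq 0$. Any $r$ elements of $Q$ form a basis, so the maximum of the corresponding $g_q$ is at least $-C$ wherever $\sigma\neq 0$. Thus, for all $q$ with at most $r-1$ exceptions, we have $g_q\geq -C$ on a subset of $B_1$ of volume at least $\mathrm{vol}(B_1)/r$. Fix such a $q$.

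Let $u\leq 0$ be the Newtonian potential of the restriction of $\Delta\log|\sigma|$ to $B_4$. Its norm in $L^1(B_4)$ is at most $CM$. On $B_4$ the function $\psi=g_q+u$ differs from $\log|\iota_q\sigma|$ by a harmonic function, so it is subharmonic, and $\psi\leq 0$. By Chebyshev's inequality there is $x\in B_1$ with $\psi(x)\geq -C(1+M)$. The mean value inequality on the ball $B(x,3)\supset B_2$ bounds the norm of $\psi$ in $L^1(B_2)$ by $C(1+M)$. Integrating $\Delta\psi$ against a cut-off function gives the result. \hfill $\Box$ \\

We return to the proposition. Let $k$ be a large multiple of $N$. Choose points $x_1,\dots,x_k$ such that the balls $B(x_i,\rho)$, with $\rho=k^{-1/2n}/C$, are disjoint and contained in $B_1$. Choose the $q_i$ in $Q$, using each element $k/N$ times. Let $A>0$ be a constant, fixed below independently of $k$. Define $\varepsilon$ by $k\varepsilon^{n-1}=A$, and put
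$$\widetilde{\omega}:=b^*[\omega]-\varepsilon\sum_i[D_i].$$
Cutting off the potentials $\varepsilon\log(|z-x_i|/\rho)$ inside the balls $B(x_i,\rho)$ shows that this class is K\"ahler when $\varepsilon/\rho^2$ is small. This holds for $k$ large, since $(\varepsilon/\rho^2)^{n-1}\leq CAk^{-1/n}$. With respect to $\widetilde\omega$, pull-back by $b$ preserves degrees and each $D_i$ has degree $A/k$. In particular $\deg E'=\deg E-A$.

Let $G'\subset E'$ be a saturated subsheaf of rank $s$, with $0<s<r$. Let $G$ be the saturation of $b_*G'$ in $E$, with $\sigma$ and $M$ as above. Write
$$\det G'\simeq b^*\det G\otimes\OO\Big(\sum_i a_iD_i\Big).$$
The map $\det G'\to\Lambda^sb^*E$ is holomorphic, so $a_i\leq \mathrm{ord}_{x_i}\sigma$. It factors through $\Lambda^sE'$, so its contraction with $q_i$ vanishes on $D_i$. Therefore we also have
$$a_i\leq \mathrm{ord}_{x_i}(\iota_{q_i}\sigma)-1 .$$
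We use the first bound when $q_i$ is one of the exceptions of Lemma \ref{lgood}, and the second otherwise. For a non-zero vector-valued holomorphic function $\tau$, Lelong's inequality gives
$$\rho^{2n-2}\sum_i\mathrm{ord}_{x_i}\tau\leq C\int_{B_1}\Delta\log|\tau|.$$
It follows that
$$\sum_i a_i\leq C_2(1+M)\,k^{1-1/n}-k\Big(1-\frac{r-1}{N}\Big).$$
Take $k$ so large that $C_2Ak^{-1/n}\leq 1/C_1$. Then (\ref{e1}) gives a bound which no longer involves $G'$:
$$\deg G'=\deg G+\frac{A}{k}\sum_i a_i\leq d(A):=C_1+1-A\Big(1-\frac{r-1}{N}\Big).$$
Since $\frac{1}{r-1}-\frac1N>\frac1r$, we can fix $A$ so that
$$d(A)<0\qquad\text{and}\qquad \frac{d(A)}{r-1}<\frac{\deg E-A}{r}.$$
The slope of $G'$ is at most $d(A)/(r-1)$, which is less than the slope of $E'$. \hfill $\Box$

\subsection{Descent of positive currents}

The next proposition rests on integration along fibres, a method used by Demailly and P\u{a}un \cite{dp}. The total space is not assumed to be K\"ahler. The essential point is that the form $\gamma$ does not depend on $\varepsilon$.

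\begin{prop}\label{pdesc}
Let $\pi:Y'\to Y$ be a smooth projective morphism of compact complex manifolds, and $\omega_Y$ a Hermitian form on $Y$. Let $T$ be a closed positive $(1,1)$-current on $Y'$ which is smooth and strictly positive near a point $y'$. Then there is a smooth semipositive form $\gamma$ on $Y$, strictly positive at $\pi(y')$, such that for every $\varepsilon>0$ some closed $(1,1)$-current $S$ on $Y$ satisfies
$$S\geq\gamma-\varepsilon\,\omega_Y .$$
\end{prop}

\textit{Proof:} Let $d$ be the relative dimension. Choose a closed form $\eta$ on $Y'$ such that $\omega':=\eta+\pi^*\omega_Y$ is strictly positive; a small multiple of a curvature form of a relatively ample line bundle will do. Choose a smooth function $\chi\geq 0$ with $\chi(y')>0$ and $T\geq\chi\omega'$. The form
$$\gamma:=\pi_*\big((\chi\omega')^{d+1}\big)$$
is smooth, semipositive, and strictly positive at $\pi(y')$.

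For $0<\varepsilon\leq1$, Theorem \ref{tdp} gives a current $T_\varepsilon\geq(\chi-\varepsilon)\omega'$ and a modification $\mu:W\to Y'$ with
$$\mu^*(T_\varepsilon+\varepsilon\eta)=\beta+[D],$$
where $\beta$ is smooth and closed and $D$ is effective. Put $f=\pi\circ\mu$. The inequality
$$\beta+\varepsilon f^*\omega_Y\geq\mu^*(\chi\omega')\geq 0$$
holds on a dense open set, hence everywhere. We take $(d+1)$-st powers and push forward. Since $f_*(\beta^j)=0$ for $j<d$, this gives
\begin{equation}\label{e2}
f_*(\beta^{d+1})+(d+1)\,\varepsilon\, f_*(\beta^d)\,\omega_Y\geq\gamma .
\end{equation}
The current $S:=f_*(\beta^{d+1})$ is closed. The current $f_*(\beta^d)$ is closed of degree zero, so it is the constant $\int_{W_y}\beta^d$, where $W_y$ is a general fibre of $f$. It remains to bound this constant independently of $\varepsilon$.

Let $\theta$ be a smooth $(1,1)$-form in the class of $T$. Choose $a\geq1$ such that $(a-1)\eta-\theta$ is positive on all the fibres of $\pi$. On a general fibre $W_y$, the forms $\beta$ and $\alpha:=a\mu^*\eta$ are semipositive, and the class of $\alpha-\beta$ contains the positive current $\mu^*((a-\varepsilon)\eta-\theta)+[D]$. Multiplying this class by $\sum_j\alpha^j\beta^{d-1-j}$, we get
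$$\int_{W_y}\beta^d\leq\int_{W_y}\alpha^d=a^d\int_{Y'_y}\eta^d .$$
The right hand side does not depend on $\varepsilon$, so (\ref{e2}) proves the proposition after rescaling $\varepsilon$. \hfill $\Box$

\subsection{Construction of a K\"ahler current}

We now prove Theorem \ref{t2}. The groups $\mathrm{Ext}^*(F_y,F_y)$ are unchanged by pull-back to a smooth modification of $X$, or to $X\times\mathbb{P}^2$. We may therefore assume that $X$ is K\"ahler of dimension at least two.

Fix $y\in Y$ and apply Proposition \ref{pstab} to $E=F_y$. Let $\pi:Y'\to Y$ be the fibre product of the $k$ projective bundles of rank one quotients of the $F|_{\{x_i\}\times Y}$. The universal quotients define an elementary modification $F'$ of the pull-back of $F$ to $\Xt\times Y'$, along the divisors $D_i\times Y'$. It is a vector bundle. Its fibre at $y'=(y,q_1,\dots,q_k)$ is the stable bundle $E'$.

\begin{lem}
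The Kodaira--Spencer map of $F'$ is injective at $y'$.
\end{lem}

\textit{Proof:} Let $v$ be in the kernel, viewed as a point of $Y'$ with values in $R=\CC[t]/t^2$. There is an isomorphism $\varphi:F'_v\simeq E'\otimes R$ which is the identity modulo $t$. Restrict it to $X\setminus\{x_1,\dots,x_k\}$. By Hartogs' theorem this restriction extends to a trivialization of the deformation $F_{\pi(v)}$ of $E$. The hypothesis on $F$ then shows that $v$ is vertical. The extension is thus an automorphism $1+t\lambda$ of $E\otimes R$, and $\lambda$ is a scalar because $E$ is simple. Hence $F'_v$ and $E'\otimes R$ are the same subsheaf of $b^*E\otimes R$. The quotients defining $v$ are therefore constant, and $v=0$. \hfill $\Box$ \\

By Theorem \ref{tpw}, $Y'$ carries a closed positive current which is smooth and strictly positive near $y'$. Proposition \ref{pdesc} yields a semipositive form $\gamma_y$ on $Y$, strictly positive at $y$. By compactness, there are points $y_1,\dots,y_m$ and $c>0$ with $\sum_j\gamma_{y_j}\geq 2c\,\omega_Y$. Choose closed currents $S_j\geq\gamma_{y_j}-(c/m)\omega_Y$. Then $\sum_jS_j\geq c\,\omega_Y$, and $Y$ is in class $\mathcal{C}$ by Theorem \ref{tdp}.

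Finally, if $\Phi_F$ is fully faithful then each $F_y$ is simple. The Kodaira--Spencer map is the map induced by $\Phi_F$ on $\mathrm{Ext}^1(k(y),k(y))$, so it is bijective. This proves the last assertion of Theorem \ref{t2}. \hfill $\Box$

\section{The classification theorem for surfaces}

We use the following facts on compact complex surfaces, for which we refer to \cite[Ch.\ III, IV, VI]{bhpv}.
\begin{itemize}
\item An algebraizable surface is projective, and so is a surface with a line bundle of positive self-intersection.
\item A non-algebraic surface with infinitely many curves has an elliptic fibration, which is its algebraic reduction. Every irreducible curve lies in a fibre.
\item A surface with trivial canonical bundle is a K3 surface, a primary Kodaira surface or a torus, according as $b_1=0$, $3$ or $4$.
\item A non-algebraic surface with torsion canonical bundle is a K3 surface, a torus, or a primary or secondary Kodaira surface. Kodaira surfaces have odd $b_1$.
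\item If $b_1(X)$ is odd, then $b_1(X)=2h^1(\OO_X)-1$. The complex Lie group $\mathrm{Pic}^0(X)=H^1(X,\OO_X)/H^1(X,\ZZ)$ is then not compact.
\end{itemize}

Let $X$ be a non-algebraic surface and $Y$ a partner of $X$. Then $Y$ is a surface by Proposition \ref{pbasic}. It is not algebraic by \cite{tv}, since an integral equivalence is an equivalence of dg-categories. By Propositions \ref{pbasic} and \ref{pcoh}, $Y$ is a K3 surface (resp.\ a torus) if and only if $X$ is, and in that case their Mukai lattices are Hodge isometric. This proves the necessity in Theorem \ref{t1} (2).

In the next two subsections we prove Theorem \ref{t1} (1). We fix an equivalence $\Phi_P:D(Y)\to D(X)$ between non-algebraic surfaces which are neither K3 surfaces nor tori. These hypotheses are symmetric in $X$ and $Y$. As in \cite{bm,ka}, we argue according to the dimension of the fibres of the support $Z$.

\subsection{Fibres of dimension two}

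\begin{prop}\label{pfull}
No $Z_y$ is equal to $X$, and no $Z^x$ is equal to $Y$.
\end{prop}

\textit{Proof:} By symmetry it is enough to show that the analytic set $Y_1=\bigcap_xZ^x=\{y : Z_y=X\}$ is empty. Suppose that it is not. Proposition \ref{pbasic} (3), applied to $X\times\{y\}$ with $y\in Y_1$, shows that $K_X$ is torsion. So $X$ is a Kodaira surface, and $\mathrm{Pic}^0(X)$ is not compact.

Let $W$ be a resolution of an irreducible component of $Y_1$. The derived pull-back of $P$ to $X\times W$ has a cohomology sheaf $\mathcal{F}$, in some degree $j$, of rank $m>0$. The line bundle $\det\mathcal{F}$ defines a holomorphic map
$$\delta:W\longrightarrow \mathrm{Pic}(X).$$
Let $W^\circ\subset W$ be a dense open set over which all the cohomology sheaves are flat, and which is identified with an open subset of $Y_1$. For $y\in W^\circ$, the sheaf $\mathcal{H}^j(P_y)$ has rank $m$ and determinant $\delta(y)$.

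Fix $y_0\in W^\circ$. For $L\in\mathrm{Pic}^0(X)$ close to $\OO_X$, the object $\Phi_P^{-1}(P_{y_0}\otimes L)$ is a small deformation of $k(y_0)$. Hence $P_{y_0}\otimes L\simeq P_y$ for some $y$ close to $y_0$. This point lies in $Y_1$, hence in $W^\circ$, and
$$\delta(y)=\delta(y_0)\otimes L^{m}.$$
The compact analytic set $\delta(W)$ therefore has an interior point, so it is a whole connected component of $\mathrm{Pic}(X)$. This contradicts the non-compactness of $\mathrm{Pic}^0(X)$. \hfill $\Box$

\subsection{Fibres of dimension zero or one}

\begin{prop}\label{ppoint}
If some $Z_y$ or some $Z^x$ is finite, then $X\simeq Y$.
\end{prop}

\textit{Proof:} This is the argument of \cite{ka}. Suppose that some $Z_y$ is finite. Then $Z_y$ is a single point for all $y$ in a dense Zariski open set $V$. A complex supported at one point, with scalar endomorphisms and no negative self-extensions, is a shifted skyscraper sheaf \cite[Lem.\ 4.5]{hu}. So $Z$ is, over $V$, the graph of a holomorphic map $V\to X$. This map is injective because the $P_y$ are pairwise orthogonal. The closure of its graph is an irreducible component of $Z$, bimeromorphic to both $X$ and $Y$.

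Let $(a,b):W\to X\times Y$ be a resolution of this component. Write
$$K_W=a^*K_X+A=b^*K_Y+B,$$
where $A$ and $B$ are effective, with supports the exceptional loci of $a$ and $b$. By Proposition \ref{pbasic} (3), $A-B$ is numerically trivial. Write $A-B=A'-B'$, with $A'\leq A$ and $B'\leq B$ effective and without common component. Then $A'^2=A'\cdot B'\geq0$. The intersection form is negative definite on exceptional curves, so $A'=0$, and likewise $B'=0$. Thus $a$ and $b$ contract the same curves, and $X\simeq Y$. \hfill $\Box$

\begin{prop}\label{pcurve}
If all the $Z_y$ and all the $Z^x$ have dimension one, then $X\simeq Y$.
\end{prop}

\textit{Proof:} Both surfaces are covered by curves. Let $f:X\to B$ and $g:Y\to B'$ be their algebraic reductions. Each $Z_y$ is a connected curve, so it lies in one fibre of $f$. The image of $Z$ in $B\times Y$ is therefore the graph of a holomorphic map $Y\to B$, which factors through a map $B'\to B$. Exchanging $X$ and $Y$ gives the inverse of this map. We identify $B'$ with $B$, so that $Z\subset X\times_BY$.

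Let $B^\circ$ be the set of common regular values of $f$ and $g$. Over $B^\circ$ the fibres are irreducible, so $Z$ and $X\times_BY$ agree there. As $X\times_BY$ is flat over $B$, we get $Z=X\times_BY$ as sets, and this set is irreducible. Every irreducible curve of $X$ now lies in some $Z_y$, so $K_X$ has degree zero on it by Proposition \ref{pbasic} (3). Hence $f$ is relatively minimal, and so is $g$. By uniqueness of relatively minimal models \cite[Ch.\ III, \S 8]{bhpv}, it is enough to construct a bimeromorphic map from $Y$ to $X$ over $B$.

\begin{lem}\label{ldeg}
Let $b\in B^\circ$ and $y\in Y_b$. Up to shift, $P_y$ is a simple vector bundle $V_y$ of degree $\pm1$ on the elliptic curve $X_b$.
\end{lem}

\textit{Proof of Lemma \ref{ldeg}:} The bundle $K_X$ is trivial near $X_b$, and $X_b^2=0$. For a non-zero coherent sheaf $H$ supported on $X_b$, Serre duality and Riemann--Roch give
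$$\dim\mathrm{Ext}^1(H,H)=2\dim\mathrm{Hom}(H,H)\geq2 .$$
Let $H^i$ be the cohomology sheaves of $P_y$. The spectral sequence
$$E_2^{s,t}=\bigoplus_i\mathrm{Ext}^s(H^i,H^{i+t})\Longrightarrow\mathrm{Ext}^{s+t}(P_y,P_y)$$
is concentrated in $0\leq s\leq 2$, so $E_2^{1,0}$ survives. Since $\mathrm{Ext}^1(P_y,P_y)=T_yY$ has dimension two, $P_y$ is a shift of a simple sheaf. A local parameter of $B$ at $b$ acts on this sheaf by a nilpotent scalar, hence by zero. So it is a simple sheaf on $X_b$ with full support, that is, a simple vector bundle. Let $r$ be its rank and $d$ its degree.

Every line bundle $L$ on $X$ has degree zero on $X_b$. Otherwise $(L+mX_b)^2$ would be positive for some $m\in\ZZ$, and $X$ would be projective. We apply this to the determinant of $A=\Phi_P(\OO_Y)$. Riemann--Roch on $X_b$ gives
$$1=\chi(\OO_Y,k(y))=\chi(A,P_y)=\pm\big(d\cdot\mathrm{rk}A-r\deg(\det A|_{X_b})\big)=\pm\, d\cdot\mathrm{rk}A .$$
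Hence $d=\pm1$. \hfill $\Box$ \\

By the lemma, $P$ has a single non-zero cohomology sheaf over $B^\circ$, say $\mathcal{H}^j(P)$. Let $W\to Z$ be a resolution which is an isomorphism over $B^\circ$, and let $h:W\to Y$ be the projection. Let $\mathcal{L}$ be the determinant of the pull-back of $\mathcal{H}^j(P)$ to $W$. For $y$ in a dense Zariski open set, the rank of $V_y$ is constant and $\mathcal{L}$ restricts to $\det V_y$ on $h^{-1}(y)=X_b$. Replacing $\mathcal{L}$ by its dual if necessary, we may assume that this restriction has degree one. It is then $\OO_{X_b}(x(y))$ for a unique point $x(y)$.

By Grauert's theorem, the support of the cokernel of $h^*h_*\mathcal{L}\to\mathcal{L}$ is an analytic set which meets the general fibre of $h$ exactly in $x(y)$. So $y\mapsto x(y)$ is a meromorphic map from $Y$ to $X$ over $B$. A simple bundle on an elliptic curve is determined by its rank and determinant \cite{at}, and the $P_y$ are pairwise non-isomorphic. The map is thus generically injective, hence bimeromorphic. \hfill $\Box$ \\

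Propositions \ref{pfull}, \ref{ppoint} and \ref{pcurve} prove Theorem \ref{t1} (1).

\subsection{K3 surfaces and tori}

Let $X$ be a K3 surface or a two-dimensional torus. Its Mukai lattice is $\Ht(X)=H^{\mathrm{even}}(X,\ZZ)$, with the even pairing
$$\langle(r,\xi,s),(r',\xi',s')\rangle=\xi\cdot\xi'-rs'-r's$$
and the Hodge structure of weight two whose $(2,0)$ part is $H^{2,0}(X)$. The integral $(1,1)$-classes form the lattice $N(X)=\ZZ\oplus NS(X)\oplus\ZZ$. The Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}_X}$ satisfies $\chi(E,F)=-\langle v(E),v(F)\rangle$. We put $e=(0,0,1)$.

\begin{lem}\label{ltor}
If a Hodge isometry $\Ht(Y)\simeq\Ht(X)$ sends $e$ to $\pm e$, then $X$ and $Y$ are partners.
\end{lem}

\textit{Proof:} Passing to $e^\perp/e$ gives a Hodge isometry $H^2(Y,\ZZ)\simeq H^2(X,\ZZ)$. For K3 surfaces, the Torelli theorem \cite[Ch.\ VIII]{bhpv} gives $Y\simeq X$. For tori, Shioda's theorem \cite{sh} shows that $Y$ is isomorphic to $X$ or to its dual. The dual is a partner of $X$, by Proposition \ref{pcrit} applied to the Poincar\'e bundle. \hfill $\Box$ \\

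We now prove the sufficiency in Theorem \ref{t1} (2). As in \cite{mu3,or}, the aim is to construct a fine moduli space on $X$. Let $X$ be non-algebraic and let $\phi:\Ht(Y)\to\Ht(X)$ be a Hodge isometry. The vectors
$$v=\phi(e)=(r,\xi,s),\qquad w=\phi(1,0,0)$$
lie in $N(X)$ and satisfy $v^2=0$ and $\langle v,w\rangle=-1$. In particular $v$ is primitive.

The lattice $NS(X)$ is negative semi-definite. If $r=s=0$, then $\xi^2=0$, so $\xi$ lies in the radical of $NS(X)$, which contradicts $\langle v,w\rangle=-1$. After composing $\phi$, if necessary, with $-1$ and with the Hodge isometry $(r,\xi,s)\mapsto(s,\xi,r)$, we may assume that $r>0$. Put
$$N_0:=\Ht(X)\cap(\mathbb{Q}v+\mathbb{Q}e).$$
If $N_0$ contains a vector of square $-2$, the reflection in this vector is a Hodge isometry which exchanges the two isotropic lines of $N_0$. It sends $v$ to $\pm e$, and Lemma \ref{ltor} concludes. \emph{We assume from now on that $N_0$ has no vector of square $-2$.}

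We identify the cohomology of small deformations $S$ of $X$ with that of $X$. We call a K\"ahler class on $S$ \emph{generic} if it is orthogonal to no non-zero element of $NS(S)$. Generic classes are dense in the K\"ahler cone.

\begin{lem}\label{lnum}
Suppose that $\xi\in NS(S)$, and let $\omega$ be a generic K\"ahler class on $S$. Let $E_1,\dots,E_m$ be $\omega$-stable vector bundles of the same slope, with
$$\sum_jv(E_j)=v+\ell e,\qquad \ell\geq0 .$$
Then $m=1$ and $\ell=0$.
\end{lem}

\textit{Proof:} Let $r_j$ be the rank of $E_j$. The class $r\,c_1(E_j)-r_j\xi$ has degree zero, so it vanishes. Thus $v(E_j)=(r_j/r)v+b_je$ lies in $N_0$, and $\sum_jb_j=\ell$. Since $E_j$ is simple,
$$-2r_jb_j=v(E_j)^2=\dim\mathrm{Ext}^1(E_j,E_j)-2\geq-2 .$$
This integer is even and different from $-2$, so $b_j\leq0$. Hence $\ell=0$ and all the $b_j$ vanish. As $v$ is primitive, $r_j=r$ and $m=1$. \hfill $\Box$

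\begin{prop}\label{pmod}
Let $\omega$ be a generic K\"ahler class on $X$. The moduli space of $\omega$-stable vector bundles on $X$ with Mukai vector $v$ is non-empty and compact. Each of its connected components is a smooth surface with trivial canonical bundle, and carries a universal bundle.
\end{prop}

\textit{Proof:} The moduli space is Hausdorff, smooth of dimension $v^2+2=2$, and holomorphically symplectic \cite{mu2}, \cite[Ch.\ VII]{ko}.

We first approximate $X$ by projective surfaces. Choose rational classes $\kappa_i$ tending to $\omega$. Project the positive plane $(H^{2,0}\oplus H^{0,2})_{\mathbb{R}}$ to the subspace $\{\xi,\kappa_i\}^\perp$, using an auxiliary Euclidean metric. The resulting planes tend to the original one. By the local Torelli theorem they are the periods of deformations $X_i$ tending to $X$, on which $\xi$ and $\kappa_i$ have type $(1,1)$. Since $\kappa_i^2>0$, the $X_i$ are projective. Choose K\"ahler forms $\omega_i$ on $X_i$, with generic classes, which converge smoothly to a K\"ahler form in the class $\omega$.

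The orthogonal projection of $[\omega_i]$ to $NS(X_i)_{\mathbb{R}}$ is a real ample class defining the same slopes, and it lies on no wall for $v$. Choose a general polarization in its chamber \cite[\S 4.C]{hl}. On a projective K3 or abelian surface, every primitive isotropic vector of $N$ of positive rank is the Mukai vector of a torsion-free sheaf which is semistable for such a polarization \cite{mu1,mu3,yo}. This sheaf is then $\omega_i$-semistable. We apply Lemma \ref{lnum} to the double duals of its Jordan--H\"older factors, and find that it is an $\omega_i$-stable vector bundle. It therefore has a Hermite--Einstein connection $A_i$ \cite{uy}.

The trace of the curvature of $A_i$ is harmonic, and the trace-free part is anti-self-dual. We apply Uhlenbeck's compactness and removable singularity theorems \cite[Ch.\ 4]{dk}, which allow a convergent sequence of metrics. Up to gauge, a subsequence of the $A_i$ converges outside a finite set to a Hermite--Einstein connection on a bundle $E_\infty$ over $X$. The rank and $c_1$ are preserved, $c_2$ drops by an integer $\ell\geq 0$, and the convergence is smooth on all of $X$ if $\ell=0$. The bundle $E_\infty$ is a direct sum of stable bundles of the same slope, and $v(E_\infty)=v+\ell e$. By Lemma \ref{lnum}, it is stable and $\ell=0$. So the moduli space is non-empty. The same argument, applied to a sequence of stable bundles on $X$ itself, shows that it is compact, because the Kobayashi--Hitchin correspondence is a homeomorphism \cite{lt}.

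Universal bundles $\mathcal{E}_\alpha$ exist over small open subsets $U_\alpha$ of the moduli space. On overlaps they are locally isomorphic, uniquely up to an invertible function on the base. The lattice $N(X)$ is generated by Mukai vectors of line bundles and points, so $w=v(A)$ for some $A\in D(X)$. Let $\lambda_\alpha$ be the determinant of the derived direct image of $A^\vee\otimes\mathcal{E}_\alpha$ on $U_\alpha$. Scalars act on $\lambda_\alpha$ with weight $-\langle w,v\rangle=1$, so they act trivially on $\mathcal{E}_\alpha\otimes\lambda_\alpha^{-1}$. These bundles are thus canonically isomorphic on overlaps, and they glue. \hfill $\Box$ \\

Let $M$ be a connected component of the moduli space, with universal bundle $\mathcal{E}$. For $m\neq m'$ in $M$, stability and Serre duality give
$$\mathrm{Hom}(\mathcal{E}_m,\mathcal{E}_{m'})=\mathrm{Ext}^2(\mathcal{E}_m,\mathcal{E}_{m'})=0,$$
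and $\mathrm{Ext}^1$ vanishes as well because $v^2=0$. By Proposition \ref{pcrit}, $M$ is a partner of $X$. It is therefore a K3 surface or a torus, like $X$, and Proposition \ref{pcoh} gives a Hodge isometry $\Ht(M)\simeq\Ht(X)$ sending $e$ to $v$. Comparing with $\phi$, we obtain a Hodge isometry $\Ht(Y)\simeq\Ht(M)$ sending $e$ to $e$. By Lemma \ref{ltor}, $Y$ is a partner of $M$, hence of $X$. This completes the proof of Theorem \ref{t1}. \hfill $\Box$

\begin{rmk}
\emph{Non-isomorphic partners do occur in case (2). The K3 lattice is isometric to $U^3\oplus L(-1)$ both for $L=E_8^2$ and for $L=D_{16}^+$. A very general period in $U^3\otimes\CC$ thus defines two non-algebraic K3 surfaces, with non-isometric N\'eron--Severi lattices $E_8^2(-1)$ and $D_{16}^+(-1)$. They are partners, since $U\oplus E_8^2(-1)\simeq U\oplus D_{16}^+(-1)$.}
\end{rmk}

\appendix

\section{The equivalence criterion}

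The following is the case we need of the criterion of Mukai, Bondal--Orlov and Bridgeland. We recall the argument of \cite{br}, to make clear that it does not use projectivity.

\begin{prop}\label{pcrit}
Let $X$ and $M$ be compact complex surfaces with trivial canonical bundles, and $\mathcal{E}$ a vector bundle on $X\times M$. Suppose that the $\mathcal{E}_m$ are simple, that the Kodaira--Spencer maps are injective, and that $\mathrm{Ext}^*(\mathcal{E}_m,\mathcal{E}_{m'})=0$ for $m\neq m'$. Then $\Phi_{\mathcal{E}}$ is an equivalence.
\end{prop}

\textit{Proof:} Let $\Psi$ be the left adjoint of $\Phi_{\mathcal{E}}$, and put $Q=\Psi(\mathcal{E}_m)$. We have $\mathrm{Hom}(Q,k(m')[i])=\mathrm{Ext}^i(\mathcal{E}_m,\mathcal{E}_{m'})$. So $Q$ is supported at $m$, where it has a free resolution in degrees $[-2,0]$. By the acyclicity lemma, $Q$ is a sheaf. The counit $Q\to k(m)$ is surjective. It induces a bijection on $\mathrm{Hom}(-,k(m))$, and on $\mathrm{Ext}^1(-,k(m))$ it induces the Kodaira--Spencer map, which is injective. Its kernel thus has no non-zero map to $k(m)$, and vanishes.

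Skyscraper sheaves form a spanning class and $\Phi_{\mathcal{E}}$ has both adjoints, so $\Phi_{\mathcal{E}}$ is fully faithful \cite[Thm.\ 2.3]{br}. Its two adjoints agree, so its image is an orthogonal direct summand of $D(X)$. This summand is all of $D(X)$. Indeed $\OO_X$ and all the $k(x)$ are indecomposable and must lie in the same summand, and no non-zero object is orthogonal to all the $k(x)$. \hfill $\Box$

\section{The action on cohomology}

\begin{prop}\label{pcoh}
Let $\Phi_P:D(Y)\to D(X)$ be an equivalence between compact complex surfaces. Then $b_1(X)=b_1(Y)$. If $X$ and $Y$ are K3 surfaces or tori, there is a Hodge isometry $\Ht(Y)\simeq\Ht(X)$ which sends $v(A)$ to $v(\Phi_P(A))$ for all $A\in D(Y)$.
\end{prop}

\textit{Proof:} On a compact complex manifold, an object of the derived category has a Chern character in Bott--Chern cohomology. It lifts the topological Chern character and satisfies the Grothendieck--Riemann--Roch theorem for holomorphic maps between compact manifolds \cite{bsw}. Mukai's argument \cite{mu3}, \cite[Ch.\ 5, 10]{hu} therefore applies, as follows.

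The class $\mathrm{ch}(P)\sqrt{\mathrm{td}_{X\times Y}}$ defines a correspondence from $H^*(Y,\CC)$ to $H^*(X,\CC)$, compatibly with Mukai vectors and with convolution of kernels. It is thus an isomorphism. It preserves parity, and $b_3=b_1$, so $b_1(X)=b_1(Y)$. For K3 surfaces and tori the class is integral, by the K\"unneth formula in topological K-theory, and it is a sum of classes of type $(j,j)$. The inverse correspondence is defined by $P^\vee[2]$. It is integral too, and it is the adjoint of the first for the Mukai pairings. We thus obtain a Hodge isometry on even cohomology. \hfill $\Box$

\end{document}
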